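\documentclass[12pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The local weak limit of hypertrees from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-dimensional hypertree on $n$ vertices is a $k$-dimensional simplicial complex $C$ with a complete $(k-1)$-skeleton, $\binom{n-1}{k}$ faces of dimension $k$, and a finite homology group $H_{k-1}(C)$. M\'esz\'aros proved that if $C$ is sampled with weight $|H_{k-1}(C)|^2$, then its local weak limit is the semi-$k$-ary skeleton tree.

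We give a short proof of this theorem, including its quenched form. We write the probability of a prescribed neighborhood as one determinant. A Schur complement splits this determinant asymptotically into an exponential factor and a number of matchings.
\end{abstract}

\section{Introduction}

Let $C_{n,k}$ be a random $k$-dimensional hypertree on $[n]=\{1,\dots,n\}$, where each hypertree $C$ has weight $|H_{k-1}(C)|^2$. Let $G_{n,k}$ be the bipartite graph of inclusions between its $(k-1)$-faces and its $k$-faces. We give a new proof of the following theorem.

\begin{theorem}[M\'esz\'aros \cite{Mes}]\label{thmMain}
Fix $k\ge 1$. As $n\to\infty$, the graphs $G_{n,k}$, rooted at a uniform $(k-1)$-face, converge locally to the semi-$k$-ary skeleton tree, in both the annealed and the quenched sense.
\end{theorem}

The two modes of convergence are recalled in Subsection~\ref{localweak}. The other terms have the following meaning.

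A $k$-dimensional simplicial complex $C$ on $[n]$ is a \emph{hypertree} if it contains all faces of dimension less than $k$, it has $\binom{n-1}{k}$ faces of dimension $k$, and its reduced integral homology group $H_{k-1}(C)$ is finite. Kalai \cite{Kal} extended Cayley's formula by showing that the weights $|H_{k-1}(C)|^2$ add up to $n^{\binom{n-2}{k}}$. The normalized weights form a probability measure $\nu_{n,k}$, which is one of the determinantal measures studied by Lyons \cite{Lyo03,Lyo09}.

The \emph{semi-$k$-ary skeleton tree} $(\mathbb{T}_k,o)$ is grown together with a matching. Start from an unmatched root $o$, and process the vertices generation by generation, using independent random choices. When a vertex $v$ is reached, it is either unmatched or matched to its parent. We then take two steps.
\begin{enumerate}[\hspace{0.3cm}(1)]
\item Give $v$ an ordered list of $c_v$ children. If $v$ has odd depth, then $c_v=k$. If $v$ has even depth, then $c_v$ is Poisson($k$) when $v$ is matched, and $1+{}$Poisson($k$) when $v$ is unmatched.
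\item If $v$ is unmatched, match it to a uniformly chosen child.
\end{enumerate}
Linial and Peled \cite{LP} found this tree as the local limit of random $1$-out complexes.

For $k=1$, the limit in Theorem~\ref{thmMain} goes back to Grimmett \cite{Gri}. We know of two earlier proofs for general $k$. M\'esz\'aros \cite{Mes} expands the probability of a neighborhood by inclusion-exclusion. He discards the terms containing cycles, approximately counts the remaining terms, justifies both steps by dominated convergence, and evaluates the resulting alternating sums. A further decoupling argument gives the quenched statement. Nachmias and Peled \cite{NPeled}, extending the methods of Nachmias and Peres \cite{NPeres}, prove a more general theorem on determinantal processes in $C_4$-free biregular graphs. They use negative correlation and conditioned determinantal measures, and they prove separately that neighborhoods are tight and acyclic with high probability. Their generality, which we do not attempt here, also calls for a spectral truncation. Recently, M\'esz\'aros and Peled \cite{MP} coupled these processes with the corresponding $1$-out processes. For spanning trees this yields a short proof of the local limit, but for hypertrees their argument takes the local limit as an input.

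Our proof keeps the inclusion-exclusion sum together as a determinant, and transfers this determinant from the excluded $k$-faces to the $(k-1)$-faces. After the transfer, the matrix is almost block diagonal. One block has bounded size, and its determinant counts matchings. The other block is close to the identity, so its determinant can be read off from a trace. No expansion has to be estimated term by term, and no conditioning, correlation inequality or tightness estimate is needed. The computation applies to forests just as well as to trees, so it also gives the quenched statement.

To state the intermediate results, fix an integer $j\ge1$ and an even radius $r\ge 2$. A \emph{plane tree} is a rooted tree in which the children of each vertex are linearly ordered, considered up to order preserving isomorphism. Let $\mathcal{S}$ be the countable set of $j$-tuples $T=(T_1,\dots,T_j)$ of finite plane trees of depth at most $r$ in which every vertex of odd depth has $k$ children. We regard $T$ as a forest and use the following notation:
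\begin{itemize}
\item $F(T)$ is the set of vertices of odd depth;
\item $W(T)$ is the set of vertices of even depth less than $r$;
\item $c_v$ is the number of children of the vertex $v$;
\item $m^*(T)$ is the number of matchings of $T$ that cover $F(T)\cup W(T)$.
\end{itemize}
The balls of radius $r$ around the roots of $j$ independent copies of $\mathbb{T}_k$ form a random element of~$\mathcal{S}$. Let $p(T)$ be the probability that this element is $T$.

\begin{lemma}\label{generate}
For every $T\in\mathcal{S}$,
\[p(T)=\frac{m^*(T)\,e^{-k|W(T)|}}{\prod_{v\in W(T)}c_v!}.\]
\end{lemma}

We will find the same expression in $G_{n,k}$, and so obtain the next theorem. Its cases $j=1$ and $j=2$ imply Theorem~\ref{thmMain}.

\begin{theorem}\label{thmJoint}
For each large $n$, let $Y_1,\dots,Y_j$ be pairwise disjoint $k$-element subsets of $[n]$. Then the rooted isomorphism classes of the balls
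\[B_r(G_{n,k},Y_1),\ \dots,\ B_r(G_{n,k},Y_j)\]
converge jointly in distribution to those of $j$ independent copies of $B_r(\mathbb{T}_k,o)$.
\end{theorem}

The new part of the argument is in Subsections~\ref{secExact} and~\ref{secAsymp}. The projection formula of Lemma~\ref{proj}, the link between inclusion probabilities and matchings, the idea of encoding an embedded tree by the elements of $[n]$ it introduces, and the calculation behind Lemma~\ref{generate} all appear in \cite{Mes}. We prove what we need of them here. Bordered determinants have been used to represent determinantal probabilities by Tremblay, Barthelm\'e, Usevich and Amblard \cite{TBUA}. The relation between matchings and skew adjacency matrices of forests is classical; see for example \cite{HL}.

\section{Preliminaries}

\subsection{Local weak convergence}\label{localweak}

For a graph $G$ and a vertex $v$, the ball $B_r(G,v)$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. Given a radius $r$ and a finite rooted graph $H$, put
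\[D_n=\binom{n}{k}^{-1}\left|\left\{Y\in\binom{[n]}{k}\,:\,B_r(G_{n,k},Y)\cong H\right\}\right|
\quad\text{and}\quad q=\mathbb{P}(B_r(\mathbb{T}_k,o)\cong H).\]
The \emph{annealed} statement of Theorem~\ref{thmMain} is that $\mathbb{E}D_n\to q$ for all $r$ and $H$. The \emph{quenched} statement is that $D_n\to q$ in probability for all $r$ and $H$.

\subsection{The determinantal description of $\nu_{n,k}$}

From now on, $C\subset\binom{[n]}{k+1}$ denotes the random set of $k$-faces of $C_{n,k}$. Let $\partial$ be the boundary matrix, with rows indexed by $\binom{[n]}{k}$ and columns indexed by $\binom{[n]}{k+1}$. For $X=\{x_0<\dots<x_k\}$, we have $\partial(X\setminus\{x_i\},X)=(-1)^i$, and the other entries of column $X$ vanish. For a matrix $M$, we write $M_F$ for the submatrix formed by the columns in $F$, and $M_{E,F}$ for the submatrix with rows in $E$ and columns in $F$.

We use two published facts.
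\begin{enumerate}[\hspace{0.3cm}(a)]
\item (Kalai \cite[Lemmas 1 and 2]{Kal}.) Let $\hat\partial$ consist of the rows of $\partial$ indexed by $\binom{[n-1]}{k}$. These rows are a basis of the row space of $\partial$. If $|F|=\binom{n-1}{k}$, then $\det\hat\partial_F\neq0$ exactly when $F$ is the set of $k$-faces of a hypertree, and in that case $|\det\hat\partial_F|$ is the order of its group $H_{k-1}$.
\item (Lyons \cite[Theorem 5.1]{Lyo03}.) Let $M$ be a real matrix with $s$ rows, which are linearly independent, and let $P$ be the orthogonal projection onto its row space. Choose an $s$-element set $S$ of columns with probability proportional to $(\det M_S)^2$. Then $\mathbb{P}(F\subset S)=\det P_{F,F}$ for every set $F$ of columns.
\end{enumerate}
Hence $\mathbb{P}(F\subset C)=\det P_{F,F}$, where $P$ is the orthogonal projection onto the row space of $\partial$. For disjoint sets $E$ and $F$ of $k$-faces, it follows that
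\begin{equation}\label{cylinder}
\mathbb{P}(F\subset C,\ E\cap C=\emptyset)=\sum_{E'\subset E}(-1)^{|E'|}\det P_{F\cup E',F\cup E'}
=\det\begin{pmatrix}P_{F,F}&P_{F,E}\\-P_{E,F}&I-P_{E,E}\end{pmatrix}.
\end{equation}
The first equality is inclusion-exclusion, and the second is multilinearity in the rows indexed by~$E$.

\begin{lemma}\label{proj}
We have $P=\frac1n\partial^{\top}\partial$.
\end{lemma}
\begin{proof}
Identify a face $\{x_0<\dots<x_i\}$ with $e_{x_0}\wedge\dots\wedge e_{x_i}$, and write $\partial$ for the augmented boundary operator in every dimension. For a $(k-1)$-chain $z$, we have
\[\partial^{\top}z=\sum_{x\in[n]}e_x\wedge z\qquad\text{and}\qquad \partial(e_x\wedge z)=z-e_x\wedge\partial z.\]
Thus $\partial\partial^{\top}z=nz$ whenever $\partial z=0$. Boundaries are cycles, so $\partial\partial^{\top}\partial=n\partial$. The symmetric matrix $\frac1n\partial^{\top}\partial$ is therefore idempotent, and its range is the row space of $\partial$.
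\end{proof}

\section{The neighborhoods in $G_{n,k}$}

\subsection{A formula for fixed $n$}\label{secExact}

\begin{lemma}\label{exact}
If $E$ and $F$ are disjoint sets of $k$-faces, then
\begin{equation}\label{bordered}
n^{|F|}\,\mathbb{P}(F\subset C,\ E\cap C=\emptyset)=
\det\begin{pmatrix}I-\frac1n\partial_E\partial_E^{\top}&\partial_F\\[2pt]-\partial_F^{\top}&0\end{pmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
We compute the determinant of
\[\begin{pmatrix}I&\partial_F&\frac1n\partial_E\\[2pt]-\partial_F^{\top}&0&0\\[2pt] \partial_E^{\top}&0&I\end{pmatrix}\]
in two ways. The Schur complement of the last identity block is the matrix in \eqref{bordered}. By Lemma~\ref{proj}, the Schur complement of the first identity block is
\[\begin{pmatrix}nP_{F,F}&P_{F,E}\\-nP_{E,F}&I-P_{E,E}\end{pmatrix}.\]
By \eqref{cylinder}, its determinant is the left side of \eqref{bordered}.
\end{proof}

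\subsection{The asymptotics of the determinant}\label{secAsymp}

Let $L_{n,k}$ be the bipartite graph of all inclusions between $\binom{[n]}{k}$ and $\binom{[n]}{k+1}$. A \emph{proper forest} is an acyclic subgraph $\Gamma$ of $L_{n,k}$ in which every $k$-face has degree $k+1$. Such a subgraph is necessarily induced.

Let $F$ and $V$ be the sets of $k$-faces and $(k-1)$-faces of a proper forest $\Gamma$, and let $W\subset V$. Let $E$ be the set of $k$-faces outside $F$ that contain a member of $W$. Consider the event
\[\mathcal{A}(\Gamma,W)=\{F\subset C,\ E\cap C=\emptyset\}.\]
It says that $\Gamma$ is a subgraph of $G_{n,k}$, and that each vertex in $F\cup W$ has the same neighbors in $G_{n,k}$ as in $\Gamma$.

\begin{lemma}\label{asymp}
Let $m$ be the number of matchings of $\Gamma$ that cover $F\cup W$. Then
\[n^{|F|}\,\mathbb{P}(\mathcal{A}(\Gamma,W))=m\,e^{-k|W|}+O(1/n),\]
where the implied constant depends only on $k$ and the number of vertices of $\Gamma$.
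\end{lemma}
\begin{proof}
Let $\mathbf{1}_W$ be the diagonal matrix of the indicator function of $W$. Define the symmetric matrix $R$ by
\[\tfrac1n\partial_E\partial_E^{\top}=\mathbf{1}_W+R.\]
Two distinct $(k-1)$-faces lie in at most one common $k$-face, so the off-diagonal entries of $\partial_E\partial_E^{\top}$ are $0$ or $\pm1$. The diagonal entry at $Y$ counts the members of $E$ containing $Y$. This number is $n-O(1)$ if $Y\in W$, and it is at most $|W|$ if $Y\notin W$. Hence every entry of $R$ is $O(1/n)$.

At most $\binom{|W|}{2}$ faces of $E$ contain two members of $W$, so $|E|=n|W|+O(1)$. Each column of $\partial_E$ has $k+1$ nonzero entries, all equal to $\pm1$. Therefore $R$ has only $O(n)$ nonzero entries, and
\begin{equation}\label{Rbounds}
\sum_{Y,Y'}R(Y,Y')^2=O(1/n),\qquad \Tr R=\frac{(k+1)|E|}{n}-|W|=k|W|+O(1/n).
\end{equation}

Reorder the rows and columns of the matrix in \eqref{bordered} so that $V\cup F$ comes first. Since $\partial_F$ vanishes outside the rows in $V$, the matrix becomes
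\[\begin{pmatrix}A-R_0&-R_1\\-R_1^{\top}&I-R_2\end{pmatrix},
\qquad\text{where}\qquad
A=\begin{pmatrix}I-\mathbf{1}_W&\partial_{V,F}\\[2pt]-(\partial_{V,F})^{\top}&0\end{pmatrix}.\]
Here $A$ is indexed by $V\cup F$, and $R_0,R_1,R_2$ are the blocks of $R$ after it is extended by zero rows and columns indexed by $F$.

The set $V$ has bounded size, so $\Tr R_2=\Tr R+O(1/n)$. By \eqref{Rbounds}, the eigenvalues $\lambda_i$ of the symmetric matrix $R_2$ satisfy $\sum_i\lambda_i=k|W|+O(1/n)$ and $\sum_i\lambda_i^2=O(1/n)$. In particular, for large $n$ they all lie in $[-\frac12,\frac12]$, and
\[\det(I-R_2)=\exp\Big(-\sum_i\lambda_i+O\Big(\sum_i\lambda_i^2\Big)\Big)=e^{-k|W|}+O(1/n).\]
In operator norm, we have $\|(I-R_2)^{-1}\|\le2$, and \eqref{Rbounds} gives $\|R_1\|^2=O(1/n)$. So the Schur complement $A-R_0-R_1(I-R_2)^{-1}R_1^{\top}$ differs from $A$ by $O(1/n)$ in each entry. As $A$ has bounded size and bounded entries, Lemma~\ref{exact} yields
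\[n^{|F|}\,\mathbb{P}(\mathcal{A}(\Gamma,W))=e^{-k|W|}\det A+O(1/n).\]

It remains to show that $\det A=m$. The nonzero off-diagonal entries of $A$ correspond to the edges of the forest $\Gamma$. So a permutation contributes to $\det A$ exactly when it consists of transpositions along edges of $\Gamma$ and of fixed points in $V\setminus W$. These permutations correspond to the matchings that cover $F\cup W$. A fixed point contributes the factor $1$. A transposition of $Y$ and $X$, together with its sign, contributes $-A(Y,X)A(X,Y)=\partial(Y,X)^2=1$. Thus $\det A=m$.
\end{proof}

\subsection{The proof of Theorem \ref{thmJoint}}

Let $T\in\mathcal{S}$ and $f=|F(T)|$. A \emph{labeling} of $T$ is an injection $\ell:F(T)\to[n]\setminus(Y_1\cup\dots\cup Y_j)$ that increases along the ordered children of each $v\in W(T)$. The number of labelings is
\begin{equation}\label{labelings}
\frac{(n-jk)(n-jk-1)\cdots(n-jk-f+1)}{\prod_{v\in W(T)}c_v!}=\frac{(1+o(1))\,n^f}{\prod_{v\in W(T)}c_v!}.
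\end{equation}

A labeling determines a map $\varphi$ from $T$ to $L_{n,k}$. Send the root of $T_i$ to $Y_i$, and then go through the vertices $u\in F(T)$ in order of depth. If the parent of $u$ has been sent to $Y=\{y_1<\dots<y_k\}$, send $u$ to $X=Y\cup\{\ell(u)\}$, and send the $i$th child of $u$ to $X\setminus\{y_i\}$.

The $k+1$ sets created in this step are distinct and contain $\ell(u)$, which belongs to no earlier set. Hence $\varphi$ is injective. Moreover, the $k+1$ neighbors of $u$ are sent to the $k+1$ neighbors of $X$ in $L_{n,k}$. So $\varphi$ is an isomorphism from $T$ onto a proper forest $\varphi(T)$. Put
\[\mathcal{A}_{T,\ell}=\mathcal{A}\big(\varphi(T),\varphi(W(T))\big).\]
On this event, the images of the vertices of depth less than $r$ have the same neighbors in $G_{n,k}$ as in $\varphi(T)$. Since $G_{n,k}$ is bipartite, it follows that
\[B_r(G_{n,k},Y_i)=\varphi(T_i)\qquad\text{for }i=1,\dots,j.\]

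These balls determine the pair $(T,\ell)$. Indeed, the label of a $k$-face is the element missing from its parent, the children of a $(k-1)$-face are ordered by their labels, and the children of a $k$-face are ordered by the element they omit. Consequently, the events $\mathcal{A}_{T,\ell}$ are pairwise disjoint as $T$ and $\ell$ vary. Let $\mathcal{A}_T=\bigcup_\ell\mathcal{A}_{T,\ell}$. By \eqref{labelings}, Lemma~\ref{asymp} and Lemma~\ref{generate},
\[\lim_{n\to\infty}\mathbb{P}(\mathcal{A}_T)=\frac{m^*(T)\,e^{-k|W(T)|}}{\prod_{v\in W(T)}c_v!}=p(T).\]

Now let $\mathcal{H}$ be any set of $j$-tuples of isomorphism classes of finite rooted graphs. Write $p(\mathcal{H})$ for the sum of $p(T)$ over those $T\in\mathcal{S}$ that belong to $\mathcal{H}$ once their orderings are forgotten. The events $\mathcal{A}_T$ are disjoint, so Fatou's lemma gives
\[\liminf_{n\to\infty}\mathbb{P}\Big(\big(B_r(G_{n,k},Y_i)\big)_{i=1}^j\in\mathcal{H}\Big)\ge p(\mathcal{H}).\]
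Since $\sum_{T\in\mathcal{S}}p(T)=1$, the same inequality for the complement of $\mathcal{H}$ shows that the upper limit is at most $p(\mathcal{H})$. This proves Theorem~\ref{thmJoint}.\qed

\section{The proof of Theorem \ref{thmMain}}

A ball determines all smaller balls around its root, so Theorem~\ref{thmJoint} holds for every radius $r$. Let $H$, $D_n$ and $q$ be as in Subsection~\ref{localweak}. Let $Y_1$ and $Y_2$ be uniform $k$-element subsets of $[n]$, independent of each other and of $G_{n,k}$. Then
\begin{align*}
\mathbb{E}D_n&=\mathbb{P}\big(B_r(G_{n,k},Y_1)\cong H\big),\\
\mathbb{E}D_n^2&=\mathbb{P}\big(B_r(G_{n,k},Y_1)\cong H\text{ and }B_r(G_{n,k},Y_2)\cong H\big).
\end{align*}
The sets $Y_1$ and $Y_2$ intersect with probability at most $k^2/n$. The measure $\nu_{n,k}$ is invariant under permutations of $[n]$, so the joint law of the isomorphism classes of the two balls is the same for all disjoint pairs of roots. Theorem~\ref{thmJoint} therefore gives $\mathbb{E}D_n\to q$ and $\mathbb{E}D_n^2\to q^2$. The first limit is the annealed statement. Together they give $\mathbb{E}(D_n-q)^2\to0$, which implies the quenched statement.\qed

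\section{The proof of Lemma \ref{generate}}

We follow the calculation in \cite[Section 5]{Mes}. The matching grown with the $j$ copies of $\mathbb{T}_k$, restricted to the balls of radius $r$, covers all vertices of depth less than $r$. So fix a matching $M$ of $T$ that covers $F(T)\cup W(T)$, and consider the event that the balls form $T$ and the restricted matching is $M$. This event prescribes exactly the choices made at the vertices of depth less than~$r$. With $\pi(c)=e^{-k}k^c/c!$, the choices required at $v$ have the following probability.
\[
\begin{array}{c|cc}
& v\text{ is matched to its parent} & v\text{ is matched to a child}\\ \hline
v\in F(T) & 1 & 1/k\\
v\in W(T) & \pi(c_v) & \pi(c_v-1)/c_v=\pi(c_v)/k
\end{array}
\]
The second column is the first divided by $k$, and it is used once for each edge of $M$. Every edge has exactly one end in $F(T)$, so $|M|=|F(T)|=\sum_{v\in W(T)}c_v$. The event thus has probability
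\[k^{-|M|}\prod_{v\in W(T)}\pi(c_v)=\frac{e^{-k|W(T)|}}{\prod_{v\in W(T)}c_v!}.\]
Summing over the $m^*(T)$ choices of $M$ proves the lemma.\qed

\begin{remark}
Take $j=1$. The rooted automorphism group $\Aut(T,o)$ acts freely on the set of ways to order the children of all vertices of $T$, and this set has $(k!)^{|F(T)|}\prod_{v\in W(T)}c_v!$ elements. The orbits are the plane trees with underlying rooted tree $(T,o)$. Hence
\[\mathbb{P}\big(B_r(\mathbb{T}_k,o)\cong(T,o)\big)=\frac{m^*(T)\,(k!)^{|F(T)|}\,e^{-k|W(T)|}}{|\Aut(T,o)|},\]
which is the form in which the limit is stated in \cite{Mes}.
\end{remark}

\section{An open question}

The proof of Lemma~\ref{exact} relies on $\frac1n\partial^{\top}\partial$ being exactly a projection. For the signed incidence matrix of a general $C_4$-free biregular graph, no multiple of the corresponding product need be a projection.

\begin{problem}
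Can the general theorem of Nachmias and Peled \cite{NPeled} be deduced from a comparably short determinant computation?
\end{problem}

\end{document}
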